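\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\keywords{Carleson--Hunt theorem, convex potentials, harmonic oscillator, Laguerre expansions, mixed norm spaces, weighted inequalities, extrapolation.}
\subjclass[2020]{Primary: 42C10, 34L10. Secondary: 42B20, 42B25, 33C45}

\begin{document}

\title[The Carleson--Hunt theorem for convex potentials]
{The Carleson--Hunt theorem for convex potentials and the harmonic oscillator in spherical coordinates}
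\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Carleson--Hunt theorem for the spectral expansion of $-d^2/dx^2+V$, where $V$ is any convex potential bounded from below. The maximal partial sum operator is bounded on $L^p$ for $4/3<p<4$, with weights and in vector-valued form, and the constants do not depend on $V$. We deduce that the eigenfunction expansion of the harmonic oscillator in $\R^n$ converges in the mixed norm space $L^{p,2}$ exactly when $2n/(n+1)<p<2n/(n-1)$, and that it then converges in mean square on almost every sphere. The same holds for every radial convex potential. For the full maximal operator of the oscillator the lower critical exponent is $6n/(3n+2)$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the harmonic oscillator $H=-\Delta+|x|^2$ on $\R^n$, $n\ge2$. Write $x=rx'$ with $x'\in\mathbb S^{n-1}$, and fix an orthonormal basis $\{\mathcal Y_{j,\ell}\}$ of $L^2(\mathbb S^{n-1})$ in which $\mathcal Y_{j,\ell}$ is a real spherical harmonic of degree $j$. Separation of variables gives the orthonormal basis of eigenfunctions
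\begin{equation}\label{eq:system}
\Big(\frac{2\,k!}{\Gamma(k+j+n/2)}\Big)^{1/2}L_k^{j+n/2-1}(r^2)\,r^je^{-r^2/2}\,\mathcal Y_{j,\ell}(x'),
\end{equation}
where $L_k^\alpha$ is a Laguerre polynomial and the eigenvalue is $4k+2j+n$. Let $S_Ef$ be the part of the expansion of $f$ with eigenvalues at most $E$. We ask in which sense $S_Ef$ tends to $f$.

In $L^p(\R^n)$ norm convergence fails for all $p\ne2$, by C. Fefferman's theorem \cite{Fef} and transplantation \cite{KST}. The natural substitutes are the spaces $L^{p,2}$, which carry the $L^p$ norm in $r$ and the $L^2$ norm in $x'$. A. C\'ordoba \cite{Cor} and G. Mockenhaupt \cite{Moc} showed that the disc multiplier is bounded on them when $2n/(n+1)<p<2n/(n-1)$; weighted versions are in \cite{CRS,DMOS}. P. Balodis and C\'ordoba \cite{BC} treated Fourier--Bessel series in the ball, with the radial and angular indices truncated separately. For the system \eqref{eq:system}, \'O. Ciaurri and L. Roncal \cite{CR} proved that the Riesz transform is bounded on $L^{p,2}$. Smooth multipliers and summation methods of large order were studied in \cite{LT,BRT}. Sharp summability results are known for radial functions and for Laguerre expansions of a fixed order; see \cite{AW,Th2} and the recent paper \cite{SST}.

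For almost everywhere convergence, the theorem of L. Carleson \cite{Car} and R. Hunt was carried over to Hermite and Laguerre series by B. Muckenhoupt \cite{Muc}, and to Fourier integrals of radial functions by Y. Kanjin \cite{Kan} and E. Prestini \cite{Pre}. These proofs compare one fixed system with the trigonometric one. The comparison deteriorates as the order grows, so it cannot be summed over spherical harmonics.

We show that a single maximal inequality holds for all the operators $-d^2/dx^2+V$ with $V$ convex and bounded from below (Theorem \ref{th:convex}). No smoothness or growth condition is imposed, and the constant is independent of $V$. We use it to determine the range of $p$ for which the expansion in the system \eqref{eq:system} converges in $L^{p,2}$, and to prove convergence on almost every sphere (Theorem \ref{th:main}). The potential $|x|^2$ may be replaced by any radial convex function. As a by-product we obtain the exact Bochner--Riesz index of $H$ on $L^{p,2}$ in every dimension.

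The general plan is that of \cite{CR}: a one-dimensional weighted inequality, uniform in the order, followed by extrapolation. Here, however, there is no formula for the kernel, and Calder\'on--Zygmund theory does not apply. Near the diagonal we approximate the kernel by a sine kernel with a nonlinear phase, which we reduce to the Carleson operator by linearizing the phase in two different ways. Away from the diagonal the kernel is an approximate eigenfunction in each variable, and convexity controls such functions up to and across the turning points.

\section{The partial sums for $H$ in spherical coordinates}

Let $0<R_0\le\infty$, and let $W$ be convex and nondecreasing on $[0,R_0)$, with $W(0)=0$. Denote by $H_W$ the operator $-\Delta+W(|x|)$ on $\{|x|<R_0\}$ with form domain $H^1_0\cap L^2(W\,dx)$, and put
\[
S_E=\one_{(-\infty,E]}(H_W).
\]
Functions on the ball are extended by zero. The choice $W(r)=r^2$, $R_0=\infty$ gives $H$. The choice $W=0$ gives the spherical Fourier integrals if $R_0=\infty$, and the Dirichlet expansion of a ball otherwise.

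With $f_{j,\ell}(r)=\int_{\mathbb S^{n-1}}f(rx')\mathcal Y_{j,\ell}(x')\,d\sigma(x')$, the norm of $L^{p,2}$ is
\[
\|f\|_{p,2}=\Big(\int_0^\infty\|f(r\,\cdot)\|_{L^2(\mathbb S^{n-1})}^p\,r^{n-1}dr\Big)^{1/p}
=\Big\|\Big(\sum_{j,\ell}|f_{j,\ell}|^2\Big)^{1/2}\Big\|_{L^p(r^{n-1}dr)}.
\]
We define the maximal functions
\[
S_*f(r)=\Big(\sum_{j,\ell}\sup_{E}|(S_Ef)_{j,\ell}(r)|^2\Big)^{1/2},\quad
S_\flat f(r)=\Big(\sum_{j,\ell}\sup_{E\ge2W(r)}|(S_Ef)_{j,\ell}(r)|^2\Big)^{1/2}.
\]
The first dominates $\sup_E\|S_Ef(r\,\cdot)\|_{L^2(\mathbb S^{n-1})}$; a similar object for the Schr\"odinger group appears in \cite{GS}. The second suffices for questions of convergence.

\begin{thm}\label{th:main}
Let $n\ge2$, $1<p<\infty$, and let $W$ be as above.
\begin{enumerate}[\rm(a)]
\item The operators $S_E$ are uniformly bounded on $L^{p,2}$ if and only if
\begin{equation}\label{eq:range}
\frac{2n}{n+1}<p<\frac{2n}{n-1}.
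\end{equation}
\item In this range $\|S_\flat f\|_{L^p(r^{n-1}dr)}\le C\|f\|_{p,2}$. For every $f\in L^{p,2}$ we have $S_Ef\to f$ in $L^{p,2}$, and
\[
\lim_{E\to\infty}\int_{\mathbb S^{n-1}}|S_Ef(rx')-f(rx')|^2\,d\sigma(x')=0\quad\text{for almost every }r.
\]
\item If $\frac{6n}{3n+2}<p<\frac{2n}{n-1}$, then $\|S_*f\|_{L^p(r^{n-1}dr)}\le C\|f\|_{p,2}$. For the harmonic oscillator this inequality is false when $p<\frac{6n}{3n+2}$.
\end{enumerate}
The bounds depend only on $n$ and $p$. For $p=2$ they are absolute constants.
\end{thm}

All inequalities are proved for square integrable $f$. Their extension by density defines $S_Ef$, for all $E$ at once, on the rest of the space. The case $W=0$, $R_0=\infty$ contains the theorems of C\'ordoba--Mockenhaupt and Kanjin--Prestini.

\begin{cor}\label{cor:BR}
Let $n\ge2$, $1<p<\infty$ and $\delta>0$. The means $(1-H/R)_+^\delta$, $R>0$, are uniformly bounded on $L^{p,2}$ if and only if $\delta>n|\frac1p-\frac12|-\frac12$.
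\end{cor}

This is the Euclidean index. On $L^p(\R^n)$ a further condition is necessary, as S. Lee and J. Ryu discovered \cite{LR}.

\begin{rem}
We do not decide the endpoint $p=6n/(3n+2)$ in (c). Nor do we claim pointwise convergence almost everywhere in $\R^n$, which would require the supremum in $E$ to be taken inside the integral over the sphere.
\end{rem}

Theorem \ref{th:main} and Corollary \ref{cor:BR} are proved in Section \ref{sec:proof}. Section \ref{sec:convex} contains the one-dimensional theory, and Section \ref{sec:far} treats the interaction of distant annuli.

\section{Vector-valued inequalities for the maximal partial sums for convex potentials}\label{sec:convex}

Let $V$ be convex and bounded from below on an open interval $J\subset\R$. Let $L_V=-d^2/dx^2+V$ have form domain $H^1_0(J)\cap L^2(|V|\,dx)$, and put
\[
S_E^V=\one_{(-\infty,E]}(L_V),\qquad S_*^Vf=\sup_E|S_E^Vf|.
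\]
We write $A_p$ and $RH_s$ for the Muckenhoupt and reverse H\"older classes on $\R$.

\begin{thm}\label{th:convex}
Let $4/3<p<4$ and $w\in A_{3p/4}\cap RH_{(4/p)'}$. For every sequence of potentials $V_j$ as above, each on its own interval,
\[
\Big\|\Big(\sum_j|S_*^{V_j}f_j|^2\Big)^{1/2}\Big\|_{L^p(w)}\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L^p(w)},
\]
with $C$ depending only on $p$ and $w$. Consequently $S_E^Vf\to f$ almost everywhere and in norm for every $f\in L^p(J,w)$.
\end{thm}

The range of $p$ is optimal already for $V=x^2$ and $w=1$, by \cite{AW}. The potentials
\[
\frac{\alpha^2-1/4}{x^2}+x^2,\qquad\frac{\alpha^2-1/4}{4\sin^2(x/2)}+\frac{\beta^2-1/4}{4\cos^2(x/2)},\qquad|x|^m
\]
give the Laguerre, Jacobi and anharmonic expansions, with constants independent of $\alpha,\beta\ge1/2$ and $m\ge1$.

The theorem rests on two propositions. The first is stated locally, because Section \ref{sec:proof} needs it in that form. Call $L=-d^2/dx^2+U$ \emph{regular} if $U\in C^\infty(J)$ is real and $L$ is a real self-adjoint realization in $L^2(J)$, bounded from below and with compact resolvent. We also require that its domain contain $C_c^\infty(J)$ and be preserved by multiplication by any $\chi$ with $\chi'\in C_c^\infty(J)$. For such $L$, and until the end of Section \ref{sec:far}, $S_E$ means $\one_{(-\infty,E]}(L)$ and $K_E(x,y)$ is its kernel, a finite sum of products of real eigenfunctions.

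\begin{prop}\label{prop:local}
Let $L$ be regular and $\Lambda\ge1$. Let $Q\subset Q_0\subset J$ be compact intervals with $\dist(Q,\R\setminus Q_0)\ge|Q_0|/\Lambda$. Suppose that $U=V+P$ on $Q_0$, with $V$ smooth and convex and $|P|\le\Lambda|Q_0|^{-2}$. If $w^2\in A_2$ and $f$ is supported in $Q$, then
\[
\int_Q\sup_E|S_Ef|^2\,w\le C\int_Q|f|^2w,
\]
where $C$ depends only on $\Lambda$ and the $A_2$ constant of $w^2$.
\end{prop}

The second is a limited range form of Rubio de Francia's extrapolation theorem \cite[Theorem 4.9]{AM}. Recall that $w^2\in A_2$ if and only if $w\in A_{3/2}\cap RH_2$. Conditions of this kind were used for the disc multiplier in \cite{DMOS}.

\begin{prop}\label{prop:extra}
Suppose that a family of pairs of nonnegative functions $(F,G)$ satisfies $\|F\|_{L^2(w)}\le C\|G\|_{L^2(w)}$ whenever $w^2\in A_2$, with $C$ depending only on the $A_2$ constant of $w^2$. Then $\|F\|_{L^p(w)}\le C_{p,w}\|G\|_{L^p(w)}$ for $4/3<p<4$ and $w\in A_{3p/4}\cap RH_{(4/p)'}$.
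\end{prop}

\begin{proof}[Proof of Theorem \ref{th:convex}]
We first show that $S_*^V$ is bounded on $L^2(w)$, uniformly in $V$, when $w^2\in A_2$. If $V$ is smooth on $J=\R$ and tends to $+\infty$ at both ends, then $L_V$ is regular, and we let $Q\uparrow\R$ in Proposition \ref{prop:local}, with $Q_0=2Q$.

The bound passes to strong resolvent limits. Indeed, the projections converge strongly when $E$ is not an eigenvalue of the limit, so Fatou's lemma gives the bound for the supremum over a countable dense set of such $E$. This is the full supremum, because $E\mapsto S_E^Vf$ is right-continuous with values in $H^1$.

Two such limits reach every $V$. If $J=\R$, use $V*\varphi_\varepsilon+\varepsilon x^2$, with $\varphi_\varepsilon$ an even mollifier, and the fact that $C_c^\infty$ is a core for $L_V$. In general, the convex functions $\inf_{y\in J}(V(y)+m|x-y|^2)$ increase with $m$ to $V$ on $J$ and to $+\infty$ off $\overline J$. By monotone convergence of forms \cite{Sim}, their resolvents converge strongly to that of $L_V$, extended by zero.

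Now sum in $j$ and apply Proposition \ref{prop:extra}. For $f\in C_c^\infty(J)$ we have $S_E^Vf\to f$ in $H^1$, hence pointwise. The last assertion follows by density and dominated convergence.
\end{proof}

Subsections \ref{sub:kernel}--\ref{sub:osc} provide the tools for Proposition \ref{prop:local}, which is proved in Subsection \ref{sub:proof}.

Notation. The constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $\Lambda$, on the exponents and on the constants of the weights, but never on the potential or the energy. Operator norms are taken in $L^2$. For an interval $A$, $cA$ is the concentric dilate, $A^*=\frac32A$, and $\av{g}_{s,A}=(|A|^{-1}\int_A|g|^s)^{1/s}$. The Hardy--Littlewood operator is $M$, and $M_sg=(M|g|^s)^{1/s}$. Standard facts on weights are taken from \cite{Duo}. We write
\[
q=E-V,\qquad\theta_E=\text{a primitive of }\sqrt q\text{ on }\{q>0\}.
\]
If $-u''-qu=F$, with $q$ any real function, and $\chi$ is a real cutoff, then
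\begin{equation}\label{eq:energy}
\int|(\chi u)'|^2-\int q|\chi u|^2=\int\chi'^2|u|^2+\Re\int\chi^2\bar uF.
\end{equation}

\subsection{Estimates for the kernel}\label{sub:kernel}

In this subsection $L$ is regular. The first lemma will be combined, without further mention, with $K_E(x,y)^2\le K_E(x,x)K_E(y,y)$.

\begin{lem}\label{lem:diag}
If $\kappa\ge0$ and $U-E\ge\kappa^2-\Lambda h^{-2}$ on $Z=[x-h,x+h]\subset J$, then
\[
K_E(x,x)\lesssim h^{-1}(1+\kappa h)^{-4}\|\one_ZS_E\|^2.
\]
\end{lem}

\begin{proof}
Assume $x=0$ and $h=1$. Let $u=S_Eu$ be real, with $\|u\|_2=1$, and put $G(\cdot,t)=\cos(t\sqrt{E-L})u$. Then $\Delta G=(U-E)G$ in two variables. Hence $v=G^2$ satisfies $\Delta v\ge2(\kappa^2-\Lambda)v$ in the unit disc, and its integral there is at most $2\|\one_ZS_E\|^2$. Integrating the differential inequality against two successive cutoffs, we see that the integral of $v$ over the disc of radius $1/2$ is $\lesssim(1+\kappa)^{-4}\|\one_ZS_E\|^2$. Since $v(y,t)e^{\sqrt{2\Lambda}\,\tau}$ is subharmonic in $(y,t,\tau)$, the same bound holds for $v(0,0)=u(0)^2$. Finally, $K_E(0,0)=\sup_uu(0)^2$.
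\end{proof}

\begin{lem}\label{lem:off}
Let $E-U\le k^2$ on a compact interval $Z\subset J$, where $k|Z|\ge1$, and let $J_\pm$ be the components of $J\setminus Z$. Then
\[
\|\one_{J_+}(L-E)^mS_E\one_{J_-}\|\lesssim(k/|Z|)^m,\qquad m=0,1,2.
\]
\end{lem}

\begin{proof}
The case $m=0$ is trivial. Assume $Z=[0,1]$, with $J_-$ on the left. Let $g\in C_c^\infty(J_-)$, $u=(L-E-it)^{-1}g$ and $e(y)=\int_{J\cap(y,\infty)}|u|^2$. Given $0\le y\le5/6$, take $\chi$ passing from $0$ to $1$ inside $(y,y+1/6)$. Then
\[
|t|\,e(y+1/6)\le|\Im\av{Lu,\chi^2u}|\le2\|\chi'u'\|_2\|\chi u\|_2\lesssim k\,e(y),
\]
the last step by \eqref{eq:energy} with $F=itu$. Six iterations give
\[
\|\one_{J_+}(L-E-it)^{-1}\one_{J_-}\|\lesssim|t|^{-1}\min\{1,(k/|t|)^3\}.
\]
On $J_+$ we have $(L-E)^mu=(it)^mu$ and $(L-E)^mg=0$. Since
\[
\lambda^m\one_{\{\lambda\le0\}}=\frac{\lambda^m}2-\frac1{2\pi}\int_0^\infty\Big(\frac{\lambda^m}{\lambda-it}+\frac{\lambda^m}{\lambda+it}\Big)dt,
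\]
the norm in the statement is $\lesssim\int_0^\infty t^{m-1}\min\{1,(k/t)^3\}\,dt\lesssim k^m$.
\end{proof}

The next proof combines the Liouville--Green approximation \cite[Chapter 6]{Olv} with a Tauberian device of Pleijel \cite{Ple}.

\begin{lem}\label{lem:sine}
Suppose that on $[x-h,x+h]\subset J$ we have $U=V+P$, with $V$ smooth and convex, $|P|\le\Lambda h^{-2}$, $k^2/2\le q\le2k^2$ and $|q'|\le k^2/h$. Then, for $0<|x-y|\le h/4$,
\[
K_E(x,y)=\frac{\sin(\theta_E(x)-\theta_E(y))}{\pi(x-y)}+O\Big(\frac1h\log\frac h{|x-y|}\Big).
\]
\end{lem}

\begin{proof}
Rescale the interval to $[-1,1]$; we prove the formula for all $-1/4\le x<y\le1/4$. By Lemma \ref{lem:diag} we may assume that $k$ is large. For $t\ge0$ put $z=E+it$, $\zeta=(q+it)^{1/2}$ and $\omega=(k^2+t)^{1/2}$. Then $|\zeta|\simeq\omega$ and $\Im\zeta\ge\gamma:=ct/\omega$. Note that $d\gamma\simeq dt/\omega$ and $\omega\gtrsim1+\gamma$. On $[-1,1]^2$ define
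\[
\widetilde G_t(x,y)=\frac{i\,e^{i\Theta}}{2\sqrt{\zeta(x)\zeta(y)}},\qquad\Theta=\int_{\min(x,y)}^{\max(x,y)}\zeta.
\]
Differentiation gives $(L-z)\widetilde G_t(\cdot,y)=\delta_y-R\,\widetilde G_t(\cdot,y)$, where $R=\zeta^{1/2}(\zeta^{-1/2})''-P$. As $q''$ has constant sign, $\int|q''|\le2k^2$, and so $\|R\|_1\lesssim1$. For large $k$ the Neumann series $G^0_t=\sum_{m\ge0}\widetilde G_t(R\widetilde G_t)^m$ therefore converges to a symmetric fundamental solution of $L-z$ on $(-1,1)$, with
\[
\omega^2|G_t^0-\widetilde G_t|+\omega|G_t^0|+|\partial_xG_t^0|\lesssim e^{-\gamma|x-y|}.
\]

Let $G_t$ be the kernel of $(L-z)^{-1}$, and let $\chi\in C_c^\infty(-1,1)$ equal $1$ on $[-1/2,1/2]$. For $|y|\le1/4$ we have $(L-z)(\chi G_t^0(\cdot,y))=\delta_y-e_y$ with $\|e_y\|_2\lesssim e^{-\gamma/4}$. Hence $G_t(\cdot,y)=\chi G_t^0(\cdot,y)+(L-z)^{-1}e_y$. Using this at both $x$ and $y$,
\[
G_t(x,y)-G^0_t(x,y)=\int\chi G_t^0(\cdot,x)e_y+\int e_y(L-z)^{-1}e_x.
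\]
For $t\ge k$ we have $t\gtrsim\omega$, and we conclude that
\begin{equation}\label{eq:green}
|G_t-\widetilde G_t|(x,y)\lesssim\omega^{-1}e^{-\gamma/4}+\omega^{-2}e^{-\gamma|x-y|},\qquad|x|,|y|\le1/4.
\end{equation}
In particular $|G_k|\lesssim1/k$ on this square.

For real $\lambda$,
\[
\one_{\{\lambda\le0\}}=\frac12-\frac1\pi\int_k^\infty\frac{\lambda\,dt}{\lambda^2+t^2}-\frac1\pi\frac{k\lambda}{\lambda^2+k^2}+b(\lambda),\qquad|b(\lambda)|\lesssim\frac{k^2}{\lambda^2+k^2}.
\]
By the eigenfunction expansion and the Cauchy--Schwarz inequality, the kernel of $b(L-E)$ is $\lesssim k(\Im G_k(x,x)\Im G_k(y,y))^{1/2}\lesssim1$. Thus $K_E(x,y)=-\frac1\pi\Re\int_k^\infty G_t\,dt+O(1)$. Integrating \eqref{eq:green}, and noting that $\int_0^k|\widetilde G_t|\,dt\lesssim1$, we get
\[
K_E(x,y)=-\frac1\pi\Re\int_0^\infty\widetilde G_t(x,y)\,dt+O\Big(\log\frac1{y-x}\Big).
\]
Finally, $\partial_te^{i\Theta}=-\frac12e^{i\Theta}\int_x^y\zeta^{-1}$ and $|(\zeta^{-1})'|\lesssim1/\omega$, so
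\[
\widetilde G_t(x,y)=\frac{-i}{y-x}\,\partial_te^{i\Theta}+O\Big(\frac{y-x}\omega\,e^{-\gamma(y-x)}\Big).
\]
The first term produces the sine kernel, and the integral of the second is bounded.
\end{proof}

\subsection{Estimates for approximate eigenfunctions}

We say that a smooth convex $V$ is \emph{normalized on} an interval $A$ if
\[
0\le V\le\Lambda|A|\,|V'|\quad\text{on }A^*.
\]
This holds, for instance, if $V$ is convex with minimum $0$ on an interval $Z\supset A^*$ and $|Z|\le\Lambda|A|$. We say that $E$ is \emph{free on} $A$ if $E\ge0$ and the interval $\{x\in A^*:V(x)<E\}$ is empty or contains an endpoint of $A^*$. For $E\ge0$ put $k_A=(E+|A|^{-2})^{1/2}$ and
\begin{gather*}
N_{A,E}(u)=\av u_{2,A^*}+\frac{|A|}{k_A}\av{u''+qu}_{2,A^*},\\
a_{A,E}(x)=1+\Big(\frac{|q(x)|}{k_A^2}+(k_A|A|)^{-2/3}\Big)^{-1/4}.
\end{gather*}
The following lemma says that the Airy type bounds familiar for Hermite functions (compare \cite{KT}) need nothing but convexity.

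\begin{lem}\label{lem:airy}
Let $V$ be normalized and $E$ free on $A$. For smooth real $u$ we have $|u|\lesssim a_{A,E}N_{A,E}(u)$ on $A$. If $E|A|^2$ exceeds a constant depending on $\Lambda$, then, with $\rho=|q|^{1/2}+|V'|^{1/3}$,
\begin{equation}\label{eq:airy}
\rho u^2+\rho^{-1}u'^2\lesssim k_AN_{A,E}(u)^2\quad\text{on }A.
\end{equation}
\end{lem}

\begin{proof}
Assume $A=[-2,2]$ and $N_{A,E}(u)=1$. Write $k=k_A$ and $F=-u''-qu$, so that $\|u\|_2\lesssim1$ and $\|F\|_2\lesssim k$ on $A^*=[-3,3]$. If $E\lesssim1$, then \eqref{eq:energy} bounds $u$ in $H^1(A)$, which is enough. Let $E$ be large. From $E=q+V\lesssim|q|+|V'|$ we get
\begin{equation}\label{eq:rho}
\rho\gtrsim k^{2/3}\quad\text{on }A^*,
\end{equation}
so it suffices to prove \eqref{eq:airy}.

Suppose first that $q>0$ somewhere in $[-5/2,5/2]$. Since $E$ is free, $q>0$ on a subinterval of $A^*$ of length $1/2$. On its middle half $Z$, concavity gives $|q'|\le8q$, and hence $q\simeq k^2$. Concavity also gives $\int_{\{q>0\}}q^{-1/2}\lesssim1/k$. The function $\eta=-(q^{-1/2})'$ is nonincreasing on $\{q>0\}$, so
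\[
\mathcal A=\{x\in A^*:q>0,\ |\eta|\le1\}
\]
is an interval, and it contains $Z$. On $\mathcal A$ we have $q^{1/2}\simeq\rho$; in particular $\mathcal A$ is closed, by \eqref{eq:rho}. Consider there the corrected adiabatic invariant
\[
\Phi=q^{1/2}u^2+q^{-1/2}u'^2+\eta uu'\simeq\rho u^2+\rho^{-1}u'^2.
\]
We have $\Phi'=\eta'uu'-(2q^{-1/2}u'+\eta u)F$, so $|\Phi'|\lesssim|\eta'|\Phi+q^{-1/4}|F|\Phi^{1/2}$. Moreover $\int_{\mathcal A}|\eta'|\le2$ and $\int_{\mathcal A}q^{-1/4}|F|\lesssim k^{1/2}$, and $\inf_Z\Phi\lesssim k$ by \eqref{eq:energy}. Gronwall's lemma gives $\Phi\lesssim k$, which is \eqref{eq:airy} on $\mathcal A$.

For any other $x\in A$ we claim that, after a reflection, there is $x_0\le x$ such that $V'>0$ on $[x_0,3]$ and
\begin{equation}\label{eq:claim}
\int_{x_0}^{9/4}(u'^2+|q|u^2)\lesssim k,\qquad(u'^2+qu^2)(x_0)\lesssim k\rho(x),\qquad q(x)\le V'(x)^{2/3}.
\end{equation}
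Indeed, let $x>x_0=\max\mathcal A$ and $\kappa=q(x_0)^{1/2}$, which is large. Then $\eta(x_0)=-1$, that is, $V'(x_0)=2\kappa^3$, and the last two inequalities follow. Also $q\le0$ beyond $x_0+1/(2\kappa)$, whence
\[
\int_{x_0}^3q_+u^2\le\kappa u(x_0)^2+\frac12\int_{x_0}^{9/4}u'^2.
\]
Use \eqref{eq:energy} on $[x_0,3]$, with $\chi=1$ on $[x_0,9/4]$ and $\chi(3)=0$. The additional boundary term $-(uu')(x_0)$ is $O(k)$, as is $\kappa u(x_0)^2$. This gives the first inequality.

If instead $q\le0$ on $[-5/2,5/2]$, then $V'$ does not vanish there, say $V'>0$. By \eqref{eq:energy}, $\int_{-9/4}^{9/4}(u'^2+|q|u^2)\lesssim k$. So \eqref{eq:claim} holds for all $x\in A$, with a suitable $x_0\in[-9/4,-2]$.

It remains to derive \eqref{eq:airy} from \eqref{eq:claim}. Put $\rho=\rho(x)$. Either $-q(x)\gtrsim\rho^2$ or $V'(x)\gtrsim\rho^3$. In both cases $|q|\gtrsim\rho^2$ on half of $[x,x+1/\rho]$. So $u^2\lesssim k/\rho$ at some point of this interval, and then at $x$, by the bound for $\int u'^2$. Finally, Sonin's function satisfies $(u'^2+qu^2)'=q'u^2-2u'F\le2|u'F|$ on $[x_0,x]$. Hence $u'(x)^2\lesssim k\rho+k^{3/2}\lesssim k\rho$.
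\end{proof}

For a function $g$ on an interval $B$, define
\[
g_B^\sharp(E)=\sup\Big\{\frac1{|B|}\Big|\int_Bgu\Big|:u\text{ smooth and real},\ N_{B,E}(u)\le1\Big\}
\]
if $E$ is free on $B$, and $g_B^\sharp(E)=0$ otherwise. We group the energies into the windows
\[
\mathcal W_m(A)=\{E:m^3\le E|A|^2<(m+1)^3\},\qquad m=0,1,\dots
\]
Within one window $a_{A,E}(x)$ changes at most by a bounded factor. The second estimate below is an inequality of Hausdorff--Young type.

\begin{lem}\label{lem:HY}
Let $V$ be normalized on $A$ and on $B$, and let $2\le s<4$. For $E\ge0$ and integers $m_0\ge0$,
\begin{gather}
\av{a_{A,E}}_{s,A}\lesssim1,\qquad g_B^\sharp(E)\lesssim\av g_{s',B},\label{eq:one}\\
\sum_{m_0\le m\le2m_0}\ \sup_{E\in\mathcal W_m(B)}g_B^\sharp(E)^s\lesssim\av g_{s',B}^s,\label{eq:HY}\\
\Big\langle\sup_{E\ge0}a_{A,E}\,g_B^\sharp(E)\Big\rangle_{s,A}\lesssim\Big(1+\frac{|A|}{|B|}\Big)^{2/(3s)}\av g_{s',B}.\label{eq:sup}
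\end{gather}
\end{lem}

\begin{proof}
Let $\mu(E)=|\{x\in A^*:E/4\le V\le2E\}|$. Suppose $E>0$, $x\in A$ and $|q(x)|\le E/4$. Then $E/|V'(x)|\lesssim|A|$. If we move from $x$ in the direction in which $V$ decreases, the tangent line shows that $V$ stays in $[E/4,2E]$ along a length $\gtrsim E/|V'(x)|$. Thus $|V'(x)|\gtrsim E/\mu(E)$, and so
\begin{equation}\label{eq:level}
|\{x\in A:|q(x)|\le\sigma E\}|\lesssim\sigma\mu(E),\qquad0<\sigma\le1/4.
\end{equation}
Since $s<4$, the integral of $a_{A,E}^s$ over $A\cap\{|q|\le E/4\}$ is $\lesssim\mu(E)$. Elsewhere $a_{A,E}\lesssim1$. With Lemma \ref{lem:airy} this gives \eqref{eq:one}.

In \eqref{eq:HY} we may now assume that $|B|=1$ and that $k=m_0^{3/2}$ is large. Take free $E_m\in\mathcal W_m(B)$ and real $u_m$ with $N_{B,E_m}(u_m)\le1$. By duality we must show that $\|\sum c_mu_m\|_{L^s(B)}\lesssim\|c\|_{\ell^{s'}}$. Let $\sigma$ run over the powers of two between $\sigma_0\simeq k^{-2/3}$ and $1$, and partition $B$ into the sets
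\[
Y_{m,\sigma}=\{y\in B:\sigma k^2/2<|E_m-V(y)|\le\sigma k^2\},
\]
omitting the lower bound for $\sigma=\sigma_0$ and the upper bound for $\sigma=1$. Write $\rho_m$ for the function $\rho$ at energy $E_m$. On $Y_{m,\sigma}$ we have $\rho_m\gtrsim\sigma^{1/2}k$. So, by \eqref{eq:airy} and \eqref{eq:level}, $v_m=u_m\one_{Y_{m,\sigma}}$ satisfies
\[
\|v_m\|_\infty\lesssim\sigma^{-1/4},\qquad\|v_m\|_2\lesssim\sigma^{1/4}.
\]
The set $Y_{m,\sigma}\cap Y_{l,\sigma}$ is empty unless $|m-l|\lesssim\sigma k^{2/3}$. It consists of a bounded number of intervals, on which $\rho_m\simeq\rho_l$ and hence $|u_m'u_l-u_mu_l'|\lesssim k$. Green's formula on these intervals gives $|E_m-E_l|\,|\av{v_m,v_l}|\lesssim k$. Therefore $|\av{v_m,v_l}|\lesssim k^{-1/3}|m-l|^{-1}$ for $|m-l|\ge2$, and the absolute row sums of the Gram matrix are
\[
\lesssim\sigma^{1/2}+k^{-1/3}\log(2+\sigma k^{2/3})\lesssim\sigma^{1/2}.
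\]
So $c\mapsto\sum c_mv_m$ has norm $\lesssim\sigma^{1/4}$ from $\ell^2$ to $L^2$, and $\lesssim\sigma^{-1/4}$ from $\ell^1$ to $L^\infty$. By interpolation its norm from $\ell^{s'}$ to $L^s$ is $\lesssim\sigma^{1/s-1/4}$, which is summable in $\sigma$.

For \eqref{eq:sup}, the first paragraph gives
\[
\int_A\sup_E\big(a_{A,E}\,g_B^\sharp(E)\big)^s\lesssim|A|\av g_{s',B}^s+\sum_{m\ge1}\mu(m^3|A|^{-2})\sup_{\mathcal W_m(A)}(g_B^\sharp)^s.
\]
For $2^t\le m<2^{t+1}$ the factor $\mu$ is at most $\mu_t=|\{x\in A^*:8^{t-1}\le V|A|^2\le8^{t+2}\}|$, and $\sum_t\mu_t\lesssim|A|$. Each window of $B$ meets $\lesssim(1+|A|/|B|)^{2/3}$ windows of $A$. It only remains to apply \eqref{eq:HY} for each $t$.
\end{proof}

We now apply these bounds to the kernel of a regular operator with $U=V+P$.

\begin{lem}\label{lem:two}
Let $A^*,B^*\subset J$, with $|P|\le\Lambda|A|^{-2}$ on $A^*$ and $|P|\le\Lambda|B|^{-2}$ on $B^*$.
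\begin{enumerate}[\rm(i)]
\item Let $V$ be normalized and $E$ free on $A$ and $B$. Suppose that, for $\alpha,\beta\in\{0,1\}$,
\[
\|\one_{A^*}(L-E)^{\alpha+\beta}S_E\one_{B^*}\|\le\Gamma\,(|A||B|)^{1/2}\Big(\frac{k_A}{|A|}\Big)^\alpha\Big(\frac{k_B}{|B|}\Big)^\beta.
\]
Then, for $x\in A$,
\[
N_{B,E}(K_E(x,\cdot))\lesssim\Gamma a_{A,E}(x),\qquad|S_E(g\one_B)(x)|\lesssim\Gamma|B|\,a_{A,E}(x)g_B^\sharp(E).
\]
\item Let $|A|=|B|\le\dist(A,B)$. Let $Z\subset J$ be an interval containing $3A\cup3B$, with $|Z|\le\Lambda|A|$, on which $|P|\le\Lambda|A|^{-2}$ and $V$ is convex with minimum $0$. If $E$ is free on $A$ and $B$, then {\rm(i)} applies with $\Gamma\simeq1/|A|$. Otherwise $|K_E|\lesssim1/|A|$ on $A\times B$.
\end{enumerate}
\end{lem}

\begin{proof}
By the bound on $P$, replacing $u''+qu$ by $(L-E)u$ in $N_{A,E}$ or $N_{B,E}$ gives an equivalent norm. Let $h$ be real and supported in $B^*$, with $\|h\|_2=1$. Lemma \ref{lem:airy}, applied to $(L-E)^\beta S_Eh$, gives
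\[
\Big|\int h\,(L-E)^\beta K_E(x,\cdot)\Big|\lesssim\Gamma|B|^{1/2}(k_B/|B|)^\beta a_{A,E}(x).
\]
Taking the supremum in $h$ proves (i).

The first claim of (ii) follows from Lemma \ref{lem:off}. For the second, let $|A|=1$. If $E\le1$ use Lemma \ref{lem:diag}. Let $E=k^2>1$ fail to be free on $A$, say. Then $V$ vanishes in $A^*$ and $V\ge E$ at its endpoints, so $V\ge4E/3$ on $B^*$. Lemma \ref{lem:diag} gives $K_E(x,x)\lesssim k$ on $A$ (with $h=1/k$) and $K_E(y,y)\lesssim k^{-4}$ on $B$ (with $h=1/4$).
\end{proof}

\subsection{Estimates for oscillatory integrals}\label{sub:osc}

Fix a real even $\psi\in C_c^\infty(\R\setminus\{0\})$ with $\psi(\xi)=1$ for $1/10\le|\xi|\le10$. Let $\Pi_\lambda$ be the Fourier multiplier with symbol $\psi(\xi/\lambda)$.

\begin{lem}\label{lem:LP}
Let $q$ be smooth and concave on an interval $Y$, with $\lambda/5\le\sqrt q\le5\lambda$ and $\lambda|Y|\ge1/2$. If $\|\alpha\|_{L^\infty(Y)}+\|\alpha'\|_{L^1(Y)}\le1$ and $x\in9Y$, then
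\[
\Big|\int_Y(f-\Pi_\lambda f)\,\alpha e^{i\theta_E}\Big|\lesssim|Y|\,(\lambda|Y|)^{-1/4}M_{4/3}f(x).
\]
\end{lem}

\begin{proof}
Assume $|Y|=1$, and put $v=\alpha e^{i\theta_E}\one_Y$ and $v_1=v-\Pi_\lambda v$. The integral equals $\int fv_1$. Since $\int_Y|\theta_E''|\lesssim\lambda$, one integration by parts gives $|\hat v(\xi)|\lesssim(\lambda+|\xi|)^{-1}$ wherever $\psi(\xi/\lambda)\ne1$. Hence $\|v_1\|_2\lesssim\lambda^{-1/2}$. As $\|v_1\|_\infty\lesssim1$, we get $\|v_1\|_4\lesssim\lambda^{-1/4}$. Use H\"older's inequality on $11Y$, and the bound $|v_1(y)|\lesssim\lambda^{-1}|x-y|^{-2}$ outside $11Y$.
\end{proof}

The only result of time-frequency analysis that we need is the weighted Carleson--Hunt theorem \cite{HY,GMS}: the operator
\[
\mathcal Cf(x)=\sup_{\xi\in\R}\ \sup_{0<a<b}\Big|\int_{a<|x-y|<b}\frac{e^{i\xi y}f(y)}{x-y}\,dy\Big|
\]
is bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$, with a bound depending only on $p$ and the $A_p$ constant.

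Let $I$ be an interval with center $c_I$, and let $V$ be smooth and convex on $100I$. If $q>0$ on $100I$, concavity gives
\begin{equation}\label{eq:harnack}
|q'|\le\frac q{40|I|},\qquad e^{-1/4}\le\frac q{q(c_I)}\le e^{1/4}\qquad\text{on }20I.
\end{equation}
For $\lambda\ge1/|I|$, let $\mathcal E$ be the set of $E$ such that $q>0$ on $100I$ and $\lambda^2\le q(c_I)<4\lambda^2$. Let $h$ be the power of two with $h\le(|I|/\lambda)^{1/2}<2h$. At distances below $h$ the phase $\theta_E(y)$ is essentially linear in $y$. At distances above $h$ we shall linearize it in $E$ instead. Put
\[
T_{I,\lambda}g(x)=\one_I(x)\sup_{E\in\mathcal E}\Big|\int_{h<|x-y|<|I|}\frac{e^{i\theta_E(y)}g(y)}{x-y}\,dy\Big|.
\]

\begin{lem}\label{lem:carleson}
If $w\in A_{3/2}$, then $\int|T_{I,\lambda}g|^2w\lesssim\int_{3I}|g|^2w$.
\end{lem}

\begin{proof}
Assume that $|I|=1$ and that $g$ is supported in $3I$. Let $E_1<E_2<\cdots$ be a maximal $\lambda/h$-separated subset of $\mathcal E$; it has $O(1/h)$ elements. Let $\tau_m'=\lambda(E_m-V)^{-1/2}$ on $20I$, and extend $\tau_m$ affinely to $\R$. By \eqref{eq:harnack}, $1/3\le\tau_m'\le2$ and $|\tau_m''|\lesssim1$. Put
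\[
g_m=ge^{i\theta_{E_m}},\qquad G_m(y)=\frac1{2h}\int_{y-h}^{y+h}g_m.
\]

Fix $x\in I$ and $E\in\mathcal E$. Choose $m$ so that $\xi=(E-E_m)/(2\lambda)$ satisfies $|\xi|\le1/(2h)$. By Taylor's formula,
\[
\theta_E'=\theta_{E_m}'+\xi\tau_m'+O(h^{-2}\lambda^{-1})=\theta_{E_m}'+\xi\tau_m'+O(1).
\]
So the integral defining $T_{I,\lambda}$ has modulus $|\int\kappa g_m|+O(Mg(x))$, where
\[
\kappa(y)=\frac{e^{i\xi\tau_m(y)}}{x-y}\,\one_{\{h<|x-y|<1\}}.
\]
For $|t|\le h$ we have $\xi\tau_m(y-t)=\xi\tau_m(y)-\xi\tau_m'(x)t+O(h+|x-y|)$. Therefore
\[
\frac1{2h}\int_{-h}^h\kappa(y-t)\,dt=\frac{\sin\vartheta}\vartheta\,\kappa(y)+O\Big(\frac h{h^2+|x-y|^2}+\one_{\{|x-y|\le2\}}\Big),
\]
where $\vartheta=h\xi\tau_m'(x)\in[-1,1]$. It follows that $|\int\kappa g_m|\lesssim|\int\kappa G_m|+Mg(x)$.

Next, $(x-y)^{-1}=\tau_m'(y)(\tau_m(x)-\tau_m(y))^{-1}+O(1)$. We change variables by $\tau_m$, which moves the truncations by bounded factors only, and obtain
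\[
T_{I,\lambda}g\lesssim Mg+\sup_m\mathcal C_mG_m,\qquad\mathcal C_mG=\big(\mathcal C(G\circ\tau_m^{-1})\big)\circ\tau_m+MG.
\]
Bi-Lipschitz maps preserve $A_4$, so the $\mathcal C_m$ are uniformly bounded on $L^4(v)$ for $v\in A_4$. Summing in $m$ and applying the usual extrapolation theorem, we get
\[
\Big\|\Big(\sum_m|\mathcal C_mG_m|^4\Big)^{1/4}\Big\|_{L^2(w)}\lesssim\Big\|\Big(\sum_m|G_m|^4\Big)^{1/4}\Big\|_{L^2(w)}.
\]

Since $M_{4/3}$ is bounded on $L^2(w)$, it remains to show that $(\sum_m|G_m|^4)^{1/4}\lesssim M_{4/3}g$. For $m\ne l$ the phase $\phi=\theta_{E_m}-\theta_{E_l}$ satisfies $|\phi'|\gtrsim|m-l|/h$ and $|\phi''|\lesssim|\phi'|$ on $20I$. Let $\varphi\in C_c^\infty(-2,2)$ majorize $\one_{[-1,1]}$, and let $y\in5I$. Integrate by parts, and do so once more in the term containing $\varphi'$. This gives
\[
\frac1h\Big|\int\varphi\Big(\frac{t-y}h\Big)e^{i\phi(t)}dt\Big|\lesssim\frac1{|m-l|^2}+\frac h{|m-l|}\lesssim\frac1{|m-l|^2}.
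\]
By Schur's test, $\|(G_m(y))_m\|_{\ell^2}\lesssim\av g_{2,[y-h,y+h]}$. Interpolation with the trivial bound from $L^1$ to $\ell^\infty$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}\label{sub:proof}

We may assume that $f$ is real. By the reverse H\"older inequality there is $s\in(2,4)$ with $w^{s/(s-2)}\in A_2$. Then $w$ and $w^{-1}$ belong to $A_{2/s'}\subset A_{3/2}$, so $M_{s'}$ is bounded on $L^2(w)$ and on $L^2(w^{-1})$. Any term that is $O(M_{s'}f(x))$ is therefore acceptable.

For $y\in Q_0$ and $t>0$, let $\delta(y,t)$ be the distance from $y$ to the complement in $\R$ of $\{z\in Q_0:V(z)<V(y)+t\}$. It is nondecreasing in $t$, and $\delta(y,t)/t$ is nonincreasing by convexity. Let $\mathcal F$ be the set of pairs $(Y,\lambda)$, with $Y\subset Q_0$ a dyadic interval and $\lambda$ a power of two, such that for some $E$
\[
q(y)\simeq\lambda^2\quad\text{and}\quad\delta(y,q(y))\simeq|Y|\qquad\text{for all }y\in Y.
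\]
The implicit constants are fixed so as to cover the two occurrences below. For such a pair $|Y|\simeq\delta(y,\lambda^2)$ on $Y$. Thus, for fixed $\lambda$, the intervals $Y$ have bounded overlap. The weighted Littlewood--Paley inequality gives
\begin{equation}\label{eq:overlap}
\sum_{(Y,\lambda)\in\mathcal F}\int_Y|\Pi_\lambda f|^2w\lesssim\int|f|^2w.
\end{equation}

Let $\mathcal D$ consist of the dyadic intervals that meet $Q$ and have length at most $l_0$. Here $l_0\simeq|Q_0|$ is a power of two so small that $100I\subset Q_0$ for $I\in\mathcal D$. If $|I|<l_0$ and $\hat I$ is the parent of $I$, let $\mathcal B(I)$ consist of the three dyadic intervals of length $|I|$ that form $3\hat I\setminus3I$, and put $Z_I=9I$. If $|I|=l_0$, let $\mathcal B(I)$ consist of the intervals of $\mathcal D$ of length $l_0$ outside $3I$, and put $Z_I=Q_0$. Whenever we consider a pair $I$, $B\in\mathcal B(I)$, we subtract $\min_{Z_I}V$ from $U$, $V$ and $E$. Then Lemma \ref{lem:two}(ii) applies to the pair.

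Fix $x\in Q$ and $E$. Call $I$ \emph{allowed} if $q>0$ on $100I$, and \emph{quiet} if $q\le|I|^{-2}$ on $100I$. All small intervals are quiet. Let $I_0$ be the largest interval of $\mathcal D$ that contains $x$ and is allowed or quiet, and let $I_1\subset I_2\subset\cdots$ be its ancestors in $\mathcal D$. Then
\begin{equation}\label{eq:decomp}
S_Ef(x)=S_E(f\one_{3I_0})(x)+\sum_{d\ge0}\ \sum_{B\in\mathcal B(I_d)}S_E(f\one_B)(x).
\end{equation}

\subsubsection{The local term}
Write $I=I_0$. If $q\le8|I|^{-2}$ on $20I$, the first term of \eqref{eq:decomp} is $O(Mf(x))$ by Lemma \ref{lem:diag}. Otherwise $I$ is allowed, and $\lambda^2\le q(c_I)<4\lambda^2$ for a power of two $\lambda\ge1/|I|$. By \eqref{eq:harnack} and Lemma \ref{lem:sine}, used on $[x-8|I|,x+8|I|]$,
\[
S_E(f\one_{3I})(x)=\int_{|x-y|<|I|}\frac{\sin(\theta_E(x)-\theta_E(y))}{\pi(x-y)}f(y)\,dy+O(Mf(x)).
\]
Let $h$ be as in the definition of $T_{I,\lambda}$. Since $|\theta_E''|\lesssim h^{-2}$, the part $|x-y|\le h$ is $O(\mathcal Cf(x)+Mf(x))$. On each interval $2^mh<\pm(y-x)<2^{m+1}h$, Lemma \ref{lem:LP} lets us replace $f$ by $\Pi_\lambda f$ with an error $O(2^{-m/4}M_{4/3}f(x))$. Hence
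\[
|S_E(f\one_{3I})(x)|\lesssim\mathcal Cf(x)+M_{4/3}f(x)+T_{I,\lambda}\Pi_\lambda f(x).
\]
Either $|I|=l_0$ or the parent of $I$ is not allowed. So $(Y,\lambda)\in\mathcal F$ for the three dyadic intervals $Y$ that form $3I$. We bound the last term by the $\ell^2$ sum over all pairs $(I,\lambda)$ with this property. Lemma \ref{lem:carleson} and \eqref{eq:overlap} give the required estimate.

\subsubsection{The first generations}
Fix a large constant $d_0\ge10$, and let $d\le d_0$. We claim that $a_{I_d,E}(x)\lesssim1$. Rescale so that $|I_0|=1$; then $V\lesssim|V'|$ on $9I_0$, and we may assume that $E$ is large. If $I_0$ is allowed, then $|V'(x)|\le q(x)$, so $E\lesssim q(x)$. If $I_0$ is quiet, then $V\ge E-1$ on $9I_0$. Hence $|V'|\gtrsim E$ there, and $-q(x)\gtrsim E$. This proves the claim. By Lemma \ref{lem:two} and \eqref{eq:one}, the terms with $d\le d_0$ are $O(M_{s'}f(x))$.

\subsubsection{The intervals near the minimum}
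Fix a point $x_*$ where $V$ attains its minimum on $Q_0$, and call $I$ \emph{central} if $x_*\in Z_I$. There are $O(1)$ central intervals of each length. By Lemma \ref{lem:two} and \eqref{eq:sup}, the function $F_I=\one_I\sum_{B\in\mathcal B(I)}\sup_E|S_E(f\one_B)|$ satisfies $\av{F_I}_{s,I}\lesssim\av f_{s',Z_I}$. For $g\ge0$ it follows that
\[
\sum_{I\text{ central}}\int F_Ig\lesssim\sum_{I\text{ central}}\int_{|I|<|y-x_*|\le2|I|}M_{s'}f\,M_{s'}g\,dy\lesssim\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}.
\]
By duality this takes care of all the terms in which $I_d$ is central.

\subsubsection{The remaining intervals}
Let $d>d_0$, and suppose that $I=I_d$ is not central. Then $|I|<l_0$ and $V$ is monotone on $9I$. For the estimates on a single $I$ we rescale so that $|I|=1$. Since $I_1$ is neither allowed nor quiet, $q$ vanishes at a point $z$, and
\[
|z-x|\le101\cdot2^{-d}\le1/8,\qquad k^2:=E=\max_{9I}q\ge4^{d-1}.
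\]
For $B\in\mathcal B(I)$ we have $\dist(z,B^*)\ge1/2$, so $|q|\ge k^2/18$ on $B^*$ by concavity. If $q<0$ on $B^*$, Lemma \ref{lem:diag} gives $|K_E(x,\cdot)|\lesssim k^{-3/2}$ on $B$. The term is then $O(2^{-d}Mf(x))$.

Suppose that $q>0$ on $B^*$, and let $\lambda$ be the power of two with $\lambda\le k<2\lambda$. Then $(B,\lambda)\in\mathcal F$, and $|q'|\lesssim k^2$ on $B$. By monotonicity $E$ is free on $I$ and $B$. So $u=K_E(x,\cdot)$ satisfies $N_{B,E}(u)\lesssim a_{I,E}(x)\lesssim k^{1/6}$. With $F=-u''-qu$, write $u=\Re(\alpha e^{i\theta_E})$, where
\[
\alpha=\Big(u-\frac{iu'}{\sqrt q}\Big)e^{-i\theta_E},\qquad\alpha'=ie^{-i\theta_E}\Big(\frac F{\sqrt q}+\frac{q'u'}{2q^{3/2}}\Big).
\]
As $d_0$ is large, \eqref{eq:airy} applies on $B$, where $\rho\simeq k$. It gives $\|\alpha\|_{L^\infty(B)}+\|\alpha'\|_{L^1(B)}\lesssim k^{1/6}$. Since $k^{1/6-1/4}\lesssim2^{-d/12}$, Lemma \ref{lem:LP} yields
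\[
|S_E(f\one_B)(x)|\lesssim2^{-d/12}M_{4/3}f(x)+a_{I,E}(x)\,(\Pi_\lambda f)^\sharp_B(E).
\]
The first term is summable in $d$.

To treat the second, fix $I$, $B$, $\lambda$ and $d$. The relevant windows $\mathcal W_m(I)=\mathcal W_m(B)$ have $m\simeq\lambda^{2/3}$ and length $\simeq\lambda^{4/3}$. Since $|V'|\ge V/9$, the points $z$ that correspond to one window lie in an interval of length $O(\lambda^{-2/3})$. Hence the points $x$ at which this window can occur lie in an interval $X_m\subset I$ with $|X_m|\lesssim2^{-2d/3}$. The second term is thus bounded by a constant times
\[
R_{I,B,\lambda,d}=\sup_{m\simeq\lambda^{2/3}}\Big(\one_{X_m}\,a_{I,m^3}\sup_{\mathcal W_m(B)}(\Pi_\lambda f)_B^\sharp\Big).
\]
By H\"older's inequality and \eqref{eq:one}, used with an exponent between $s$ and $4$, we have $\|\one_{X_m}a_{I,m^3}\|_s\lesssim2^{-\varepsilon d}$ for some $\varepsilon=\varepsilon(s)>0$. Then \eqref{eq:HY} gives
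\[
\av{R_{I,B,\lambda,d}}_{s,I}\lesssim2^{-\varepsilon d}\av{\Pi_\lambda f}_{s',B}.
\]
This inequality is scale invariant. Since $w^{s/(s-2)}\in A_2$, H\"older's inequality turns it into
\[
\int R_{I,B,\lambda,d}^2\,w\lesssim4^{-\varepsilon d}\int_B|\Pi_\lambda f|^2w.
\]
Each $B$ belongs to $O(1)$ families $\mathcal B(I)$. So, by \eqref{eq:overlap}, the $\ell^2$ sum of the $R_{I,B,\lambda,d}$ over $I$, $B$ and $\lambda$ has norm $\lesssim2^{-\varepsilon d}\|f\|_{L^2(w)}$ in $L^2(w)$. Summation in $d$ finishes the proof.\qed

\section{Inequalities for the radial operators on distant intervals}\label{sec:far}

In this section we assume that $R_0=\infty$ and that $W(|x|)$ is smooth on $\R^n$ and tends to infinity. The map $f\mapsto r^{(n-1)/2}f_{j,\ell}$ takes $H_W$ to the regular operator
\[
L=-\frac{d^2}{dr^2}+U,\qquad U=\frac{\nu^2-1/4}{r^2}+W,\qquad\nu=j+\frac n2-1,
\]
on $J=(0,\infty)$. The eigenfunctions of $H_W$ are smooth, so those of $L$ are $r^{\nu+1/2}$ times smooth functions on $[0,\infty)$. Theorem \ref{th:convex} with power weights would only reach $p<4n/(2n-1)$, and it does not cover $\nu=0$. The next result removes both restrictions. Put $D_a=[2^a,2^{a+1}]$ for $a\in\mathbb Z$.

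\begin{prop}\label{prop:far}
Let $|a-b|\ge8$, $2\le s<4$ and $\varepsilon=\min\{1,2^{b-a}\}$. If $g$ is supported in $D_b$, then, uniformly in $\nu$ and $W$,
\begin{gather*}
\sup_E\av{S_Eg}_{s,D_a}+\Big\langle\sup_{E\ge2W}|S_Eg|\Big\rangle_{s,D_a}\lesssim\varepsilon\av g_{s',D_b},\\
\Big\langle\sup_E|S_Eg|\Big\rangle_{s,D_a}\lesssim\varepsilon^{1-2/(3s)}\av g_{s',D_b}.
\end{gather*}
\end{prop}

Only $E=k^2>0$ matters. Put $\partial u=u'-u/(2r)=r^{1/2}(r^{-1/2}u)'$. The Cauchy--Schwarz inequality and $r\log(t/r)\le t-r$ give
\begin{equation}\label{eq:sob}
|u(r)|\le|u(t)|+(t-r)^{1/2}\|\partial u\|_{L^2(r,t)},\qquad0<r<t.
\end{equation}
If $u=S_Eu$, then
\begin{equation}\label{eq:form}
\|\partial u\|_2^2+\nu^2\|u/r\|_2^2\le\av{Lu,u}\le k^2\|u\|_2^2.
\end{equation}
Averaging \eqref{eq:sob} over $r<t<r+1/k$, we find that
\begin{equation}\label{eq:weyl}
K_E(r,r)\lesssim k,\qquad r>0.
\end{equation}
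We also need an estimate of Morawetz type, which prevents approximate eigenfunctions from concentrating at the origin.

\begin{lem}\label{lem:mor}
Let $kR>8(1+\nu)$ and $W(2R)<E=k^2$. If $u$ is a real linear combination of eigenfunctions and $F=(L-E)u$, then
\[
\frac1r\int_0^ru^2\lesssim\frac1R\int_0^Ru^2+\frac R{k^2}\int_0^RF^2,\qquad0<r\le R.
\]
\end{lem}

\begin{proof}
Normalize the right side to be $1$. Put $q_0=E-W$ and $r_1=2(1+\nu)/k<R/4$. By convexity, $k^2/2\le q_0\le k^2$ and $|q_0'|\le q_0/R$ on $(0,R]$. On $[r_1,R]$ the function $q_1=E-U$ is $\simeq k^2$ and has total variation $O(k^2)$. There $\Psi=u^2+u'^2/q_1$ satisfies
\[
\Psi'=-q_1'u'^2/q_1^2-2u'F/q_1,
\]
and $\inf\Psi\lesssim1$ by \eqref{eq:energy}. Gronwall's lemma gives $\Psi\lesssim1$ on $[r_1,R]$.

On $(0,r_1)$ we use the identities
\begin{align*}
(u\,\partial u)'&=(\partial u)^2+(\nu^2r^{-2}-q_0)u^2-uF,\\
\big(r(\partial u)^2+(rq_0-\nu^2r^{-1})u^2\big)'&=(2q_0+rq_0')u^2-2rF\,\partial u.
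\end{align*}
Put $Z=kr_1^{1/2}$. The two differentiated functions vanish at $0$ and are $O(Z^2)$ at $r_1$. With norms in $L^2(0,r_1)$, let $X=k\|u\|$ and $Y^2=\|\partial u\|^2+\nu^2\|u/r\|^2$. We have $\|F\|/k\le r_1\|F\|\le Z$ and $2q_0+rq_0'\ge k^2/2$. Integration therefore gives $Y^2\lesssim X^2+Z^2$ and $X^2\lesssim Z^2+YZ$. Hence $X+Y\lesssim Z$, which proves the lemma for $r\ge r_1$.

Let $r<r_1$. If $\nu\ge1/2$, then $\int_0^ru^2\le r^2Y^2/\nu^2\lesssim r^2/r_1\le r$. If $\nu=0$, then \eqref{eq:sob} with $t=r_1$ shows that $|u|\lesssim1$ on $(0,r_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
Let $X$ be the shorter and $Y=[4R,8R]$ the longer of $D_a$ and $D_b$. Thus $|X|\le R/64$, $Y^*=[3R,9R]$ and $\varepsilon\simeq|D_b|/R$. In the first two cases below we show that $|K_E|\lesssim1/R$ on $X\times Y$. Those energies then contribute $O(\varepsilon\av g_{1,D_b})$ pointwise.

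Suppose first that $kR\le8(1+\nu)$. If $\nu\le1$, use \eqref{eq:weyl}. If $\nu>1$, then $U-E\ge(\frac4{27}-\frac1{16})\nu^2|X|^{-2}$ on $X^*$, and $\|\one_{X^*}S_E\|\lesssim|X|/R$ by \eqref{eq:form}. Lemma \ref{lem:diag} gives $K_E(r,r)\lesssim\nu^{-4}/R$ on $X$, while $K_E(r,r)\lesssim\nu/R$ on $Y$ by \eqref{eq:weyl}.

Suppose next that $kR>8(1+\nu)$ and $W(2R)\ge E$. Then $W\ge3E/2$ on $Y^*$. Lemma \ref{lem:diag} gives $K_E(r,r)\lesssim R^{-1}(kR)^{-4}$ on $Y$, and we use \eqref{eq:weyl} on $X$.

Finally, let $kR>8(1+\nu)$ and $W(2R)<E$. Put $V=W+(\nu^2-1/4)_+r^{-2}$, so that $|U-V|\le r^{-2}/4$. We have
\[
V(r)-\inf V\le r|V'(r)|.
\]
Where $V'(r)\ge0$ this is convexity. Where $V'(r)<0$ it follows by integrating $-V'(t)\le(r/t)^3|V'(r)|$, $t>r$, which holds because $r^3V'$ is nondecreasing. Thus $V-\inf V$ is normalized on $X$ and $Y$, and we apply Lemmas \ref{lem:HY} and \ref{lem:two} with $\inf V$ subtracted from the potential and the energy. Since $V(R)\le E/2+E/64$ and $R$ lies between $X^*$ and $Y^*$, the energy is free on both intervals, and $k_X\gtrsim k_Y\simeq k$.

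By Lemma \ref{lem:off} with $Z=[R,2R]$,
\[
\|\one_{(0,R)}(L-E)^mS_E\one_{Y^*}\|\lesssim(k/R)^m,\qquad m=0,1,2.
\]
For $m=0,1$, Lemma \ref{lem:mor} improves this by a factor $(|X|/R)^{1/2}$ when $(0,R)$ is replaced by $X^*$. Also $k/R\le(|X|/R)^{1/2}k/|X|$. So the hypothesis of Lemma \ref{lem:two}(i), which is symmetric in the two intervals, holds with $\Gamma\simeq1/R$. Consequently
\[
|S_Eg(r)|\lesssim\varepsilon\,a_{D_a,E}(r)\,g^\sharp_{D_b}(E),\qquad r\in D_a.
\]
Now \eqref{eq:one} gives the estimate for fixed $E$, and \eqref{eq:sup} gives the one for the full supremum. The latter includes the restricted supremum when $a<b$. If $a>b$ and $E\ge2W(r)$, then $r\in Y$ and $E-V(r)\ge E/4$. Hence $a_{D_a,E}(r)\lesssim1$, and \eqref{eq:one} applies again.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{The inequalities}
The two approximations in the proof of Theorem \ref{th:convex} work equally in $\R^n$. With a radial mollifier they preserve radial convex functions, and subtracting constants restores $W(0)=0$. The approximating potentials converge pointwise, and by right-continuity the condition $E\ge2W(r)$ may be replaced by $E>2W(r)$. So it suffices to prove the inequalities for $W$ as in Section \ref{sec:far}.

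Put $g_{j,\ell}=r^{(n-1)/2}f_{j,\ell}$ and $G=(\sum|g_{j,\ell}|^2)^{1/2}$. Then
\[
\|f\|_{p,2}^p\simeq\sum_{a\in\mathbb Z}\big(2^{a\beta}\av G_{p,D_a}\big)^p,\qquad\beta=\frac np-\frac{n-1}2.
\]
Condition \eqref{eq:range} means that $0<\beta<1$, and it implies $4/3<p<4$. The condition $p>6n/(3n+2)$ means that $\beta<5/6$.

For the operator $L$ of order $\nu=j+n/2-1$, let $T_jg$ stand for $|S_Eg|$, for $\sup_{E\ge2W}|S_Eg|$ or for $\sup_E|S_Eg|$. Put $\gamma=1$ in the first two cases and $\gamma=1-2/(3s)$ in the third. We choose $s<4$ so close to $4$ that $s'\le p\le s$ and $\beta<\gamma$.

Fix $a$ and let $Q=[2^{a-7},2^{a+8}]$. Proposition \ref{prop:local} applies to every $L$, with $Q_0=[2^{a-8},2^{a+9}]$, $V=W+(\nu^2-1/4)_+r^{-2}$ and an absolute $\Lambda$. Summing in $j,\ell$ and using Proposition \ref{prop:extra}, we get
\[
\Big\langle\Big(\sum_{j,\ell}|T_j(g_{j,\ell}\one_Q)|^2\Big)^{1/2}\Big\rangle_{p,D_a}\lesssim\sum_{|b-a|<8}\av G_{p,D_b}.
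\]
For $|b-a|\ge8$ we use Proposition \ref{prop:far}, together with Minkowski's inequality for the exponents $s'\le2\le s$:
\[
\Big\langle\Big(\sum_{j,\ell}|T_j(g_{j,\ell}\one_{D_b})|^2\Big)^{1/2}\Big\rangle_{p,D_a}\lesssim\varepsilon^\gamma\Big(\sum_{j,\ell}\av{g_{j,\ell}}_{s',D_b}^2\Big)^{1/2}\le\varepsilon^\gamma\av G_{p,D_b}.
\]
Since $0<\beta<\gamma$, the sequence $2^{m\beta}\min\{1,2^{-m\gamma}\}$ is summable over $\mathbb Z$. Young's inequality now gives the bounds in (a), (b) and (c). The dimension enters only through $\beta$, which equals $1/2$ when $p=2$.

\subsection{Convergence}
Finite sums of functions $g(r)\mathcal Y_{j,\ell}(x')$, with $g\in C_c^\infty(0,R_0)$, are dense in $L^{p,2}$. For them $S_Ef\to f$ in $H^1$, and hence in $L^2$ on every sphere. They also converge in $L^{p,2}$, by H\"older's inequality between $L^2$ and a space $L^{p_1,2}$ with $p_1$ in the open range \eqref{eq:range}. The uniform bound for $S_E$ and the bound for $S_\flat$ extend norm convergence and convergence on almost every sphere to all of $L^{p,2}$.

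\subsection{Sharpness}
Suppose that the $S_E$ are uniformly bounded on $L^{p,2}$. By dilation, the same bound holds for the potentials $t^2W(tr)$ on the balls of radius $R_0/t$. As $t\to0$ these operators converge to $-\Delta$ on $C_c^\infty(\R^n)$, hence in the strong resolvent sense. So the disc multiplier is bounded on $L^{p,2}$. Applying it to a radial Schwartz function whose Fourier transform is $1$ on the unit ball, we see that $|x|^{-n/2}J_{n/2}(|x|)\in L^p(\R^n)$. This forces $p>2n/(n+1)$, and duality gives $p<2n/(n-1)$.

Now consider $H$. Let $\varphi_k$ be $r^{(n-1)/2}$ times the radial factor of \eqref{eq:system} with $j=0$, and let $N\le k\le2N$ with $N$ large. By \cite[Theorems 8.1.3 and 8.22.8]{Sze}, there is $c>0$ such that, with constants depending on $n$,
\[
\varphi_k(r)\simeq N^{-1/4}\ \text{ if }\ c\le N^{1/2}r\le2c,\qquad|\varphi_k(r)|\simeq N^{-1/12}\ \text{ if }\ |r^2-4k-n|\le2.
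\]
Let $f$ be the radial function for which $r^{(n-1)/2}f$ is the indicator function of the first interval. Then $\|f\|_{p,2}\simeq N^{-\beta/2}$, and its coefficients with $N\le k\le2N$ are $\simeq N^{-3/4}$. Each term of the expansion is a difference of two partial sums. Choosing $k$ according to $r$, we get
\[
r^{(n-1)/2}S_*f(r)\gtrsim N^{-5/6},\qquad5N\le r^2\le7N.
\]
Thus $\|S_*f\|_{L^p(r^{n-1}dr)}\gtrsim N^{\beta/2-5/6}$, and boundedness requires $\beta\le5/6$. This completes the proof of Theorem \ref{th:main}.\qed

\subsection{Proof of Corollary \ref{cor:BR}}
For $\delta>(n-1)/2$ the means are uniformly bounded on $L^1(\R^n)$ \cite[Chapter 3]{Th1}. Their kernels are invariant under simultaneous rotations, so Schur's test on the sphere shows that they are uniformly bounded on $L^{1,2}$; compare \cite{LT}. For every $\delta>0$ they are averages of the $S_E$, and so are uniformly bounded in the range \eqref{eq:range}. Stein's interpolation theorem for Riesz means, and duality, give the sufficiency. The condition is already necessary for radial functions \cite{Th2}.\qed

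\end{document}
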